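\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{\LARGE\bf Self-similar acoustic white holes in Bose-Einstein condensates: exact Borel summation, horizons and the critical flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a rigorous treatment of the radial self-similar solutions of the Gross-Pitaevskii equation that Vaidya proposed, on numerical evidence, as acoustic white holes. In 2D and 3D we prove that the asymptotic series of the density is Borel summable and that its Borel transform is positive. The Laplace integral converges on the whole region occupied by the solution, right up to its singularity. In 2D this singularity is logarithmic, of the form $1/v$, or a simple pole on an expanding circle, according as the flux $B$ is below, at or above $1/4$. In 3D it is always a pole on an expanding sphere. Apart from the range $B<1/4$, each of these flows has exactly one sonic surface and exactly one horizon, and the two are different. We also prove that 2D point sources with decaying density exist exactly for $B<B_c$, where $0.54<B_c<0.63$. This disproves the threshold $0.5$ suggested by the numerics.
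\end{abstract}

\tableofcontents

\section{Introduction}

Unruh \cite{Unruh} observed that sound in a moving fluid propagates as it would in a curved space-time, so that a transonic flow can imitate a horizon. Bose-Einstein condensates have since served as models of black holes \cite{Garay,BLV} and of cosmological horizons \cite{FF}. Without a trap, the condensate obeys the Gross-Pitaevskii equation (GPE)
\begin{equation}\label{GPE}
i\hbar\,\partial_t\psi=-\frac{\hbar^2}{2m}\nabla^2\psi+g|\psi|^2\psi ,\qquad g>0 .
\end{equation}
Its local sound speed is $\sqrt{g|\psi|^2/m}$ and its flow velocity is $(\hbar/m)\nabla\arg\psi$.

Vaidya \cite{V} studied singular solutions of \eqref{GPE} whose profile depends on $v\propto r/\sqrt t$. In 2D he derived an asymptotic series that depends on a flux $B$, and found that its Borel-Pad\'e sum agrees with numerical integration except near the singularity. In 2D and 3D he found sample solutions whose flow speed crosses the sound speed. He also suggested that oscillatory 2D solutions with a $1/v$ singularity exist only for $B\le0.5$, and reported 3D solutions singular at $v\approx0$. These findings rest on formal expansions and numerics, and we know of no later proof. Borel methods have also been applied to stationary states of the GPE \cite{VK,KM}. Self-similar profiles that are regular at the origin go back to \cite{KW,CW}.

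Here we prove the following, for all positive values of the parameters.
\begin{itemize}
\item The white hole series are Borel summable in both 2D and 3D, and the Borel transform of the density is positive (Theorem~\ref{T1}).
\item The Laplace integral converges wherever the solution exists, and we determine the singularity at which the solution ends (Theorem~\ref{T2}). No 3D profile is singular at the origin (Proposition~\ref{P}).
\item Decaying 2D point sources exist exactly below a critical flux $B_c$, and $0.54<B_c<0.63$ (Theorem~\ref{T3}).
\item The Borel sums have a unique horizon in 3D, and in 2D for $B\ge1/4$. It lies strictly outside the sonic surface. For small $B$ there is no horizon (Theorem~\ref{T4}).
\end{itemize}

The main step is to resum the density instead of the amplitude. The density obeys a third order equation with a quadratic nonlinearity, and the terms of this equation have definite signs in the Borel plane. For linear equations, Hartman \cite{Hartman} obtained complete monotonicity of such a squared modulus. Our contraction argument in the Borel plane is of the kind used by Costin \cite{Costin}. The analysis at the origin adapts the Keller-Osserman bound \cite{Keller,Osserman}, and parallels the results of Brezis and V\'eron \cite{BV,Veron} for real solutions of $\Delta u=u^3$. No numerical computation is used.

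\section{Self-similar solutions}

With $T=t$, $R=\sqrt{2m/\hbar}\,r$ and $\chi=\sqrt{g/\hbar}\,\psi$, the GPE reads $i\chi_T=-\nabla^2\chi+|\chi|^2\chi$. In dimension $d=2$ or $3$ we put $\chi=T^{-1/2}\zeta(v)$, where $v=R/\sqrt T$ and $\zeta=\eta e^{i\theta}$. Then
\begin{equation}\label{zeta}
\zeta_{vv}+\frac{d-1}{v}\zeta_v-\frac i2(v\zeta_v+\zeta)=|\zeta|^2\zeta .
\end{equation}
Up to a common factor $T^{-1/2}$, the sound speed is $C=\sqrt2\,\eta$ and the flow velocity is $V=2\theta_v$. The velocity relative to a surface of constant $v$ is $U=V-v/2$.

We work with the variables
\[
x=\frac{v^2}{4},\qquad W=v\,e^{-ix/2}\zeta,\qquad w=|W|,\qquad n=w^2=v^2\eta^2,\qquad j=\operatorname{Im}(\overline WW'),
\]
where a prime on a function of $x$ means $d/dx$. With $\gamma=(d-2)/2$, equation \eqref{zeta} becomes
\begin{equation}\label{W}
W''+\frac{\gamma}{x}W'+\Big(\frac14+\frac{i\gamma}{2x}\Big)W=qW,\qquad q=\frac{n+d-3}{4x^2},
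\end{equation}
and
\begin{equation}\label{mach}
U=\frac{vj}{n},\qquad \frac UC=\frac{2\sqrt2\,xj}{n^{3/2}},\qquad \frac VC=\frac UC+\frac{\sqrt2\,x}{\sqrt n}.
\end{equation}
The quantities $n$, $j$ and $h=|W'|^2$ satisfy a closed system. With $A=\frac14-q$, it is
\begin{equation}\label{sys}
j'=-\frac{\gamma(2j+n)}{2x},\qquad n''+\frac\gamma xn'=2h-2An,\qquad h'=-\frac{2\gamma}{x}h-An'-\frac\gamma xj .
\end{equation}
Conversely, for any solution of \eqref{sys} the quantity $D=hn-\frac14n'^2-j^2$ obeys $D'=-2\gamma D/x$. If $D=0$ and $n>0$, then $W=\sqrt n\exp(i\int j/n)$ solves \eqref{W}.

In 2D, $j$ is constant. We write $j=2B$, so that $\theta_v=v/4+B/(v\eta^2)$ as in \cite{V}. We assume $B>0$ and put $b=4B$. Since $j\neq0$, $W$ never vanishes, and \eqref{W} is equivalent to
\begin{equation}\label{w}
4w''=f_b(x,w):=\frac{b^2}{w^3}-w+\frac{w^3-w}{x^2},
\end{equation}
or to
\begin{equation}\label{F}
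\F[n]:=2nn''-n'^2+n^2-\frac{n^2(n-1)}{x^2}=b^2 .
\end{equation}
For any smooth function $n$,
\begin{equation}\label{G}
\F[n]'=2n\,\G[n],\qquad \G[n]:=n'''+n'-\frac{n-1}{x}\Big(\frac nx\Big)'-\frac{nn'}{2x^2}.
\end{equation}
At $B=\frac14$ there is the solution $n=1$ noted in \cite{V}. There is a second closed-form solution at $B=\frac12$:
\begin{equation}\label{exact}
W=1+ix,\qquad n=1+x^2,\qquad \eta^2=\frac1{v^2}+\frac{v^2}{16}.
\end{equation}

In 3D, eliminating $h$ from \eqref{sys} gives
\begin{equation}\label{3D}
j'=-\frac{2j+n}{4x},\qquad n'''+\frac{3n''}{2x}+n'-2j'=\frac{3(n^2)'}{4x^2}-\frac{n^2}{2x^3}.
\end{equation}

\section{Perturbative series analysis}

In 2D, the equation $\G[n]=0$ has the formal solution
\begin{equation}\label{s2}
n=b+\frac{b(b-1)}{2x^2}+\frac{b(b-1)(5b-27)}{8x^4}+\dots
\end{equation}
This is $v^2$ times the square of the amplitude series of \cite{V}. In 3D, the white hole branch of \cite{V} has $\eta\propto v^{-2}$ and $V\approx v$ at large $v$. For it, \eqref{3D} gives
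\begin{equation}\label{s3}
n=\frac ax-\frac{5a}{4x^3}+\frac{7a^2}{12x^4}+\dots,\qquad j=\frac a{2x}+\dots,\qquad a>0 .
\end{equation}

\subsection{Laplace-Borel analysis}

We use the notation
\[
\Lap f(x)=\int_0^\infty e^{-px}f(p)\,dp,\qquad If(p)=\int_0^pf,\qquad f*k(p)=\int_0^pf(p-\xi)k(\xi)\,d\xi .
\]
Under $\Lap$, the operations $-p$, $I$ and $*$ become $d/dx$, division by $x$ and multiplication. The Borel transforms $N$ and $\varphi$ are defined by reading
\begin{equation}\label{lap}
n=x\,\Lap N\quad\text{(2D)},\qquad n=\Lap\varphi\quad\text{(3D)}
\end{equation}
term by term in \eqref{s2} and \eqref{s3}.

In 2D we have $n=b+\Lap N'$, and \eqref{G} gives
\begin{equation}\label{res}
\G[n]=-\Lap\big[(p^3+p)N'-S_2[N]\big],
\end{equation}
where
\begin{align}
S_2[N]&=(N-1)*(pN)+\tfrac12N*I[pN']\label{S2a}\\
&=\tfrac34\,p\,(N*N)-\tfrac12I[N*N]-I[pN].\label{S2b}
\end{align}
The second form follows from $I[pN']=pN-IN$ and $N*(pN)=\frac p2N*N$. The Borel equation is therefore
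\begin{equation}\label{B2}
(p^3+p)N'=S_2[N],\qquad N(0)=b .
\end{equation}

In 3D, the first equation of \eqref{3D} says that the Borel transform $J$ of $j$ obeys $pJ'+\frac12J=\frac14\varphi$. Hence $2J=\A\varphi:=\frac12\int_0^1\varphi(p\sigma)\sigma^{-1/2}d\sigma$. The second equation becomes
\begin{gather}
(1+p^2)\varphi=\A\varphi+p^{-1}S_3[\varphi],\qquad\varphi(0)=a,\label{B3}\\
S_3[\varphi]=\tfrac32I[p^2\varphi]+\tfrac34I^2[p\,(\varphi*\varphi)]+\tfrac12I^3[\varphi*\varphi].\nonumber
\end{gather}
Equations \eqref{B2} and \eqref{B3} determine the Taylor coefficients of $N$ and $\varphi$ recursively.

\begin{theorem}\label{T1}
Let $B>0$ in 2D, or $a>0$ in 3D.
\begin{enumerate}
\item[(i)] The Borel transform converges near $p=0$ and continues analytically, with at most exponential growth, to $\Omega=\{|p|<\frac12\}\cup\{|\arg p|<\frac\pi4\}$.
\item[(ii)] For large $x$, formula \eqref{lap} is the density of a solution of \eqref{W} with the asymptotic expansion \eqref{s2} or \eqref{s3}. Up to a constant phase, it is the only solution with flux $B$ and $n\to b$ in 2D, and the only one with $xn\to a$ in 3D.
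\item[(iii)] For all $p>0$ we have $N>0$ and $\varphi>0$. Moreover $N'>0$ if $B>\frac14$, $N\equiv1$ if $B=\frac14$, and $N'<0$ if $B<\frac14$.
\end{enumerate}
\end{theorem}

We call this solution the \emph{Borel solution}. Below, $c$ denotes positive constants that may change from line to line.

\begin{proof}
(i) The domain $\Omega$ is star-shaped about $0$. On it, $|1+p^2|\ge\frac34$ and $|1+p^2|\ge c(1+|p|)^2$. All integrals are taken along the segment $[0,p]$. Each application of $I$ to a function bounded by $e^{\nu|p|}$ gains a factor $1/\nu$.

In 2D we use analytic functions with the norm $\|N\|=\sup_\Omega e^{-\nu|p|}|N|$. By \eqref{S2b},
\[
|S_2[N]|\le|p|^2e^{\nu|p|}\big(\|N\|^2+\|N\|\big),
\]
with the corresponding bound for differences. Thus $I\big[S_2[N]/(p^3+p)\big]$ has norm and Lipschitz constant $O(1/\nu)$ on the ball $\|N\|\le b+1$. For large $\nu$, the map $N\mapsto b+I\big[S_2[N]/(p^3+p)\big]$ is a contraction of that ball.

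In 3D we write $\varphi=a+\varphi_1$ and use $\|\varphi_1\|=\sup_\Omega|p|^{-1}e^{-\nu|p|}|\varphi_1|$. Since $\A1=1$, equation \eqref{B3} reads
\[
\varphi_1=\frac{\A\varphi_1-ap^2+p^{-1}S_3[a+\varphi_1]}{1+p^2}.
\]
The operator $\A$ has norm at most $\frac12\int_0^1\sigma^{1/2}d\sigma=\frac13$, so the first term has norm at most $\frac49\|\varphi_1\|$. The second has norm $O(1/\nu)$. On the unit ball,
\[
|S_3|\le c\,\nu^{-1}|p|^2(1+|p|)^2e^{\nu|p|},
\]
with the corresponding bound for differences. So the third term has norm and Lipschitz constant $O(1/\nu)$, and we again have a contraction for large $\nu$. In both cases the Taylor series of the fixed point is the Borel transform.

(ii) The Laplace transforms solve $\G[n]=0$ or \eqref{3D}, with $j=\Lap J$ in 3D. By Watson's lemma they have the stated expansions, which may be differentiated. In 2D, $\F[n]$ is constant and tends to $b^2$. In 3D we define $h$ by the second equation of \eqref{sys}. Then $xD$ is constant and $D=O(x^{-2})$, so $D=0$. In both cases we obtain a solution of \eqref{W}.

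For uniqueness in 2D, consider any solution with $n$ bounded at infinity. Variation of constants gives
\begin{equation}\label{volt}
W=\alpha_+e^{ix/2}+\alpha_-e^{-ix/2}+2\int_x^\infty\sin\frac{\xi-x}{2}\,q(\xi)W(\xi)\,d\xi,\qquad|\alpha_+|^2-|\alpha_-|^2=b .
\end{equation}
Hence
\begin{equation}\label{osc}
n=|\alpha_+|^2+|\alpha_-|^2+2\operatorname{Re}\big(\alpha_+\overline{\alpha}_-e^{ix}\big)+O(1/x),
\end{equation}
and $w$, $1/w$ and $w'$ are bounded at infinity. The density oscillates unless $\alpha_-=0$. If $\alpha_-=0$, then $|\alpha_+|=\sqrt b$. The integral in \eqref{volt} is a contraction on bounded sets in the supremum norm when $x$ is large, so $\alpha_+$ determines $W$.

In 3D, $Y=e^{ix/2}W$ obeys $(\sqrt x\,e^{-ix}Y')'=\sqrt x\,e^{-ix}qY$. If $xn\to a$, two integrations give
\[
Y=\alpha F(x)+\int_x^\infty\big(F(x)-F(\xi)\big)\sqrt\xi\,e^{-i\xi}q(\xi)Y(\xi)\,d\xi,\qquad F(x)=\int_x^\infty\frac{e^{i\xi}}{\sqrt\xi}\,d\xi .
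\]
Here $|F|\sim x^{-1/2}$ and $q=O(x^{-3})$, so $|\alpha|^2=a$. For large $x$ the integral is a contraction on bounded sets in the norm $\sup\sqrt x\,|Y|$, so $\alpha$ determines $Y$.

(iii) In 3D, $\varphi(0)>0$. At a first positive zero of $\varphi$ the right side of \eqref{B3} would be positive, which is impossible.

In 2D, $N'=\frac12b(b-1)p+O(p^2)$. If $b=1$, then $N\equiv1$. If $b>1$, then \eqref{S2a} would be positive at a first positive zero of $N'$, so there is no such zero.

Now let $b<1$, and suppose that $P>0$ is the first point at which $N$ or $N'$ vanishes. On $(0,P)$ we have $0<N<1$ and $N'<0$. So \eqref{S2a} is negative at $P$, which gives $N'(P)<0$. Hence $N(P)=0$.

Let $\hat N$ equal $N$ on $[0,P]$ and $0$ beyond, and put $\hat n=x\Lap\hat N$, which is positive for $x>0$. The residual $(p^3+p)\hat N'-S_2[\hat N]$ vanishes on $[0,P)$. For $p>P$ it equals $-S_2[\hat N]$, which is bounded and positive by \eqref{S2a}. By \eqref{res} and \eqref{G}, $\F[\hat n]$ is therefore strictly decreasing on $(0,\infty)$.

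On the other hand, $\hat n$ is entire and $\hat n=\kappa x+O(x^2)$ with $\kappa=\int_0^PN$. Thus $\F[\hat n]\to-\kappa^2+\kappa^2=0$ as $x\to0$, while $\F[\hat n]\to b^2>0$ as $x\to\infty$. This contradiction shows that $P$ does not exist.
\end{proof}

\section{Singular solutions}

\subsection{Behavior at the origin}

\begin{proposition}\label{P}
Let $W$ solve \eqref{W}.
\begin{enumerate}
\item[(i)] If $W$ is defined on $[e^{-2}x,e^2x]$, then $w(x)\le5+8x$.
\item[(ii)] In 2D, if $W$ is defined on some interval $(0,\varepsilon)$, then as $v\to0$ either $v\eta\to1$, or $\eta\sim\kappa|\log v|$ with $\kappa>0$.
\item[(iii)] In 3D, if $W$ is defined on some interval $(0,\varepsilon)$, then $\eta$ is bounded as $v\to0$.
\end{enumerate}
\end{proposition}

In particular, the 3D singularities found at $v\approx0$ in \cite{V} cannot lie at $v=0$.

\begin{proof}
In the variable $s=\log v$, equation \eqref{W} is
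\begin{equation}\label{Ws}
W_{ss}+(d-4)W_s=\big(n+d-3-x^2-i(d-2)x\big)W .
\end{equation}
Wherever $w>0$, it implies
\begin{equation}\label{ws}
w_{ss}+(d-4)w_s\ge w\,(w^2+d-3-x^2).
\end{equation}

(i) Let $s_0$ correspond to the given point. On $|s-s_0|<1$ put $\rho=1-(s-s_0)^2$ and $\bar w=k+4/\rho$, where $k^2$ is the maximum of $1+x^2$ on this window. Then
\[
\bar w_{ss}+(d-4)\bar w_s\le48\rho^{-3}<(\bar w-k)^3\le\bar w(\bar w^2-k^2).
\]
Since $\bar w\to\infty$ at both ends, $w-\bar w$ attains its maximum. By \eqref{ws} this maximum cannot be positive. So $w(s_0)\le k+4\le5+8x$.

(ii) and (iii). By (i), $W$ is bounded as $s\to-\infty$. The function $W_s+(d-4)W$ has a bounded derivative and bounded averages over unit intervals, so it is bounded. Hence $W_s$, $W_{ss}$ and $W_{sss}$ are bounded. From \eqref{Ws},
\[
\frac{d}{ds}\Big(|W_s|^2-\tfrac12n^2-(d-3)n\Big)=2(4-d)|W_s|^2+O(e^{2s}).
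\]
Thus $W_s$ is square integrable near $-\infty$, and so $W_s\to0$ and $W_{ss}\to0$. It follows that $(n+d-3)W\to0$. In 2D this means $n\to1$ or $n\to0$, and in 3D it means $n\to0$.

Suppose that $d=2$ and $n\to0$. The function $Q=W/v$ has modulus $\eta$ and obeys
\begin{equation}\label{Q}
Q_{ss}=(n-x^2)Q,\qquad\operatorname{Im}(\overline QQ_s)=B .
\end{equation}
Once $|n-x^2|\le\frac1{16}$, Gronwall's inequality gives $|Q|+4|Q_s|=O(e^{-s/4})$. Then $n=O(e^{3s/2})$ and $Q_{ss}=O(e^{5s/4})$. Therefore $Q=\alpha s+\beta+o(1)$, and $\alpha\ne0$ because $B\ne0$.

In 3D, \eqref{ws} gives $w_{vv}\ge-v^2w/16>-2$ on a small interval $(0,v_1]$, wherever $w>0$. Choose $c$ so large that $cv-v^2$ is positive there and exceeds $w$ at $v_1$. Then $w-(cv-v^2)$ tends to $0$ at $v=0$ and has no positive interior maximum. Hence $\eta=w/v\le c$.
\end{proof}

\subsection{The Borel solution up to its singularity}

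\begin{theorem}\label{T2}
The Borel solution exists on a maximal interval $(v_0,\infty)$, and the Laplace integral \eqref{lap} converges and represents it on this whole interval. In particular, $\eta^2$ is a completely monotone function of $v^2$. Furthermore:
\begin{enumerate}
\item[(i)] In 2D with $B<\frac14$, $v_0=0$ and $\eta\sim\kappa|\log v|$ as $v\to0$, with $\kappa>0$.
\item[(ii)] In 2D with $B=\frac14$, $v_0=0$ and $\eta=1/v$.
\item[(iii)] In 2D with $B>\frac14$, and in 3D with any $a>0$, we have $v_0>0$ and $\eta\sim\sqrt2/(v-v_0)$ as $v\downarrow v_0$. The radius $v_0$ increases strictly with $B$, or with $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x_0$ be the abscissa of convergence of \eqref{lap}. For $x>\max(x_0,0)$ the function $n$ is positive and analytic. In 3D we continue $j$ by the solution of the first equation of \eqref{3D},
\begin{equation}\label{j}
j(x)=\frac1{4\sqrt x}\int_x^\infty\frac{n(\xi)}{\sqrt\xi}\,d\xi .
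\end{equation}
By analyticity, the equations hold on this entire interval. Complete monotonicity follows because $4\eta^2=n/x$ equals $\Lap N$ or $\Lap I\varphi$.

If $b<1$, then $0<N\le b$, so the integral converges for every $x>0$ and $n<b<1$. Proposition~\ref{P}(ii) gives (i). Statement (ii) is immediate.

In case (iii), $n$ is decreasing, and $n>b>1$ in 2D. If $x_0\le0$, the solution would exist on $(0,\infty)$. This contradicts Proposition~\ref{P}, which gives $n(0+)\in\{0,1\}$ in 2D and $n(0+)=0$ in 3D. So $x_0>0$.

Landau's theorem states that the Laplace transform of a nonnegative function is singular at its abscissa of convergence \cite[Ch.~II, \S5]{Widder}. If $n$ stayed bounded as $x\downarrow x_0$, then \eqref{W} would be a linear equation with bounded coefficients. The solution would then continue through $x_0$ and be real analytic there, contradicting Landau's theorem. Hence $n\to\infty$, and $v_0=2\sqrt{x_0}$.

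Near $v_0$ the velocity $U=vj/n$ is bounded. In 3D this follows from \eqref{j}, since $n$ is decreasing. The real part of \eqref{zeta} is
\[
\eta_{vv}+\frac{d-1}v\eta_v+\Big(\frac{v^2}{16}-\frac{U^2}{4}\Big)\eta=\eta^3 .
\]
Thus $(v^{2d-2}\eta_v^2)_v=2v^{2d-2}\eta^3\eta_v\,(1+o(1))$. Since $\eta_v<0$, integration gives $\eta_v^2\sim\eta^4/2$. So $(1/\eta)_v\to1/\sqrt2$, which is the stated pole.

Finally, start the iterations in the proof of Theorem~\ref{T1}(i) from $N=b$ and $\varphi=a$. By \eqref{S2a}, for each iterate $N'/(b-1)$ is a polynomial in $b-1$ whose coefficients are nonnegative on $p>0$. By \eqref{B3}, the same holds for $\varphi/a$ as a polynomial in $a$. So $(N-1)/(b-1)$ and $\varphi/a$ are nondecreasing in the parameter, and hence so is $x_0$. If two parameter values gave the same $x_0$, the ratio of their densities would stay away from $1$ as $x\downarrow x_0$. This is impossible, because the pole has the same coefficient $\sqrt2$ for both.
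\end{proof}

The loss of accuracy near the pole seen in \cite{V} is therefore not a limit of Borel summation itself. The exact Borel sum of the density reaches the pole.

\subsection{The critical flux in 2D}

We now allow oscillatory solutions. Call a 2D solution \emph{global} if it exists for all $v>0$, and \emph{decaying} if $\eta=O(1/v)$ as $v\to\infty$, that is, if $w$ is bounded there.

\begin{theorem}\label{T3}
There is a number $B_c$, with $0.54<B_c<0.63$, such that:
\begin{enumerate}
\item[(i)] Global solutions exist if and only if $B\le B_c$.
\item[(ii)] For $B=B_c$, no global solution is decaying.
\item[(iii)] For each $0<B<B_c$ there is a continuum of global, decaying, oscillatory solutions with $v\eta\to1$ as $v\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{lower solution} for $b$ is a positive continuous function that is $C^2$ apart from finitely many upward jumps of $w'$, and satisfies $4w''\ge f_b(x,w)$. The inequality is equivalent to $\F[w^2]\ge b^2$. A lower solution for $b$ is also one for every smaller $b$. A constant $M\ge\sqrt{1+X^2}$ satisfies the reverse inequality on $(0,X]$, and so is an upper solution there.

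We use the following standard theorem \cite[Ch.~II]{DH}. If a lower solution lies below an upper solution on a compact interval, then the Dirichlet problem, with any boundary values between the two, has a solution between the two.

Let $b_c=4B_c$ be the supremum of those $b$ that have a lower solution on $(0,\infty)$.

\medskip\noindent\emph{Step 1: global solutions.}
By definition there is no global solution for $b>b_c$. For $b<b_c$, solve \eqref{w} on $[1/k,k]$ between a fixed lower solution and a large constant. Proposition~\ref{P}(i) bounds these solutions on compact sets, uniformly in $k$. A subsequence therefore converges to a global solution.

Step 2 shows that $b_c$ is finite. As $b\uparrow b_c$, the same bound lets us pass to a limit in \eqref{W}. The limit has $j=b_c/2\neq0$, so it is a global solution for $b_c$. This proves (i).

\medskip\noindent\emph{Step 2: the bounds on $B_c$.}
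Take $n=1-\frac x2+x^2$. Then $n=\frac59+\frac56x+(x-\frac23)^2$, so $n^2\ge\frac{50}{27}x$. Hence
\[
\F[n]=\frac{15}4+\frac{n^2}{2x}\ge\frac{505}{108}>16\,(0.54)^2 ,
\]
and $B_c>0.54$.

For the upper bound, let $w$ be a global solution with $b>2$. We compare it with $w_*=\sqrt{1+x^2}$ from \eqref{exact}. Since $(1+x^2)^3\ge\frac{27}4x^2$,
\[
\partial_wf_2(x,w_*)=\frac{2\big[(1+x^2)^3-6x^2\big]}{x^2(1+x^2)^2}\ge\frac29 .
\]
The function $f_2$ is convex in $w$, and $f_b>f_2$. So $\delta=w-w_*$ obeys $4\delta''>\frac29\delta$ wherever $\delta\ge0$. Also $\limsup_{x\to0}\delta\le0$ by Proposition~\ref{P}(ii). If $\delta$ were positive somewhere, it would therefore grow exponentially, contrary to Proposition~\ref{P}(i). Nor can $\delta$ have a maximum equal to zero. Thus $w<w_*$.

Put $x=\tan\vartheta$, $y=w/w_*\in(0,1)$ and $z=1-y$. Then \eqref{w} becomes
\[
-4z_{\vartheta\vartheta}+Ky(1+y)\,z=\frac{b^2}{y^3}-4y,\qquad K=\frac1{\sin^2\vartheta\cos^4\vartheta}.
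\]
For $\Lambda>16$ define
\[
H(\Lambda)=\max_{0<y<1}\big[4y^4+\Lambda y^3(1-y)\big]=\frac{27\Lambda^4}{256(\Lambda-4)^3}.
\]
If $b^2\ge H(\Lambda)$, then $-4z_{\vartheta\vartheta}+2Kz\ge\Lambda z$ with $z>0$. Multiplying by $\Psi^2/z$ and integrating by parts gives
\begin{equation}\label{ray}
\int_0^{\pi/2}\big(4\Psi_\vartheta^2+2K\Psi^2\big)\,d\vartheta\ge\Lambda\int_0^{\pi/2}\Psi^2\,d\vartheta
\end{equation}
for compactly supported $\Psi$. By cutting off at the ends, \eqref{ray} also holds for $\Psi=\sin^{3/2}\vartheta\cos^3\vartheta$.

With the normalized weight $\Psi^2d\vartheta$, the variable $\sigma=\sin^2\vartheta$ has the beta distribution with parameters $(2,\frac72)$. The means of $\sigma^{-1}$, $(1-\sigma)^{-1}$ and $(1-\sigma)^{-2}$ are $\frac92$, $\frac95$ and $\frac{21}5$. Moreover
\[
K=\frac1\sigma+\frac1{1-\sigma}+\frac1{(1-\sigma)^2},\qquad-\frac{\Psi_{\vartheta\vartheta}}{\Psi}=\frac{81}4-\frac3{4\sigma}-\frac6{1-\sigma},
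\]
so these two functions have means $10.5$ and $6.075$. Thus \eqref{ray} forces $\Lambda\le4(6.075)+2(10.5)=45.3$. By continuity of $H$, we conclude that $b^2\le H(45.3)<6.31<16\,(0.63)^2$. Hence $B_c<0.63$.

\medskip\noindent\emph{Step 3: a trapping criterion.}
Define
\[
\Phi(x,w)=w^2+\frac{b^2}{w^2}-\frac{(w^2-1)^2}{2x^2},\qquad E=4w'^2+\Phi(x,w).
\]
Along solutions, $E'=(w^2-1)^2/x^3$. Suppose that $M>\sqrt2$, that $w<M$ just to the right of $X$, and that $E(X)\le\Phi(X,M)$. As long as $w<M$,
\[
\frac{d}{dx}\big(\Phi(x,M)-E\big)=\frac{(M^2-1)^2-(w^2-1)^2}{x^3}>0 .
\]
At a first point beyond $X$ with $w=M$ we would have $\Phi(x,M)-E=-4w'^2\le0$, which is impossible. So $w<M$ from then on. By \eqref{W}, the solution exists for all $x>X$ and is decaying. In particular, this conclusion holds whenever $w$ has a local maximum above $\sqrt2$. Such a maximum is strict, because $w$ is analytic and not constant.

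\medskip\noindent\emph{Step 4: replacing a logarithmic singularity.}
Let $w$ be a solution with a logarithmic singularity, and fix any $b'>0$. As $x\to0$ we have $w\to0$ and $w^4/x^2=16\eta^4\to\infty$. Choose $x_1\le1/(4b')$ so small that $w<\frac12$ and $w^4\ge2b'^2x^2$ on $(0,x_1]$. Let $\ell=1-x/x_1$, and let $x_*\in(x_1/2,x_1)$ be the first point at which $\ell=w$.

On $(0,x_*]$ we have $\ell^4\ge b'^2x_1x$. Indeed, $\ell\ge\frac12$ for $x\le x_1/2$, and $\ell\ge w$ for $x_1/2\le x\le x_*$. Therefore
\[
f_{b'}(x,\ell)\le\frac{b'^2}{\ell^3}-\frac{\ell}{x_1x}\le0 .
\]
So $\ell$ is a lower solution for $b'$ on $(0,x_*]$. It has $\ell(0)=1$ and $\ell'(x_*)\le w'(x_*)$.

\medskip\noindent\emph{Step 5: proof of (ii).}
Suppose that $w$ is global and decaying for $b_c$. By \eqref{volt}, $E$ is bounded at infinity. So we can choose $M>\sqrt2$ and then $X$ large such that $w(X)<M$ and $E(X)<\Phi(X,M)$. These inequalities persist under small changes of $b$ and of the data at a fixed point $x_*<X$. By Step 3, all such nearby solutions exist on $[x_*,\infty)$.

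If $w$ is logarithmic, take $\ell$ and $x_*$ from Step 4 with $b'=b_c+1$. Continue $\ell$ beyond $x_*$ by the solution with data $(w,w')(x_*)$ and with $b$ slightly above $b_c$.

If instead $w\to1$, choose $x_*$ so that $n^3/x^2\ge4b_c^2$ on $(0,x_*]$. For $\mu$ slightly less than $1$, on this interval
\[
\F[\mu n]=\mu^2\Big(b_c^2+(1-\mu)\frac{n^3}{x^2}\Big)\ge b_c^2\,\mu^2(5-4\mu)>b_c^2 .
\]
Continue $\sqrt\mu\,w$ beyond $x_*$, in a $C^1$ way, by the solution with $b^2=b_c^2\mu^2(5-4\mu)$.

In both cases we obtain a lower solution on $(0,\infty)$ for some $b>b_c$, which is a contradiction.

\medskip\noindent\emph{Step 6: a lower solution that rises and falls.}
Let $w_c$ be a global solution for $b_c$. It is unbounded by Step 5. By Step 3 it has no local maximum above $\sqrt2$, so it eventually increases to infinity. For large $x$, the inequality $w_c\le x/2$ implies $4w_c''\le-w_c/2$. By Sturm comparison, this cannot hold on an interval longer than $\pi\sqrt8<9$. Since $w_c$ is increasing, it follows that $w_c\ge x/3$ for large $x$.

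Fix $b<b_c$ and a large $X$ with $w_c(X)^4>\max(4,36b^2)$. Let $u$ solve \eqref{w} for $b$, with the same data as $w_c$ at $X$. We claim that $u$ is not nondecreasing.

Suppose that it is, and put $\varrho=u/w_c$. Then
\[
4(w_c^2\varrho')'=uw_c\Big[b^2\Big(\frac1{u^4}-\frac1{w_c^4}\Big)-\frac{b_c^2-b^2}{w_c^4}-\frac{w_c^2-u^2}{x^2}\Big].
\]
While $\varrho\le1$, the first term in the bracket is at most
\[
\frac{2b^2(w_c^2-u^2)}{u^4w_c^2}\le\frac{w_c^2-u^2}{2x^2}.
\]
So the bracket is negative, and $\varrho$ decreases strictly from $1$. Hence $u(X)\le u\le w_c$, and $u$ exists for all $x>X$. For $x\ge X+1$ we have $1-\varrho^2\ge c$, and therefore $(w_c^2\varrho')'\le-cx$. Together with $w_c\le5+8x$, this gives $\varrho'\le-c$ for large $x$. This contradicts $\varrho>0$ and proves the claim.

Thus there are $X\le X_1<X_2$ with $u(X_1)>\max\big(\sqrt2,u(X_2)\big)$. Let $\underline w$ equal $w_c$ up to $X$ and $u$ on $[X,X_2]$. If $w_c$ is logarithmic, replace it near $0$ by $\ell$ from Step 4. Then $\underline w$ is a lower solution for $b$ on $(0,X_2]$, and $\underline w(0+)=1$.

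\medskip\noindent\emph{Step 7: proof of (iii).}
Take any $\omega\in[u(X_2),u(X_1))$. Solve \eqref{w} on $[\varepsilon,X_2]$, between $\underline w$ and a large constant, with $w(\varepsilon)=\underline w(\varepsilon)$ and $w(X_2)=\omega$. Letting $\varepsilon\to0$ along a subsequence gives a solution $w\ge\underline w$ on $(0,X_2]$ with $w(X_2)=\omega$. Proposition~\ref{P}(ii) gives $w(0+)=1$.

Since $w(X_1)>\max(\sqrt2,\omega)$, the function $w$ has an interior maximum above $\sqrt2$. By Step 3 it is global and decaying. It is not the Borel solution, which by Theorem~\ref{T2} has $w(0+)=1$ only when $w\equiv1$. Hence it oscillates, by \eqref{osc} and Theorem~\ref{T1}(ii). Different values of $\omega$ give different solutions.
\end{proof}

The exact solution \eqref{exact} suggests why the value $0.5$ appeared in \cite{V}. The initial data used there amount to $w=1$ and $w'=0$ at a very small $x$. At $B=\frac12$, these conditions at $x=0$ are met by \eqref{exact}, which does not decay. Such data nearly suppress the free mode $x^{(1+\sqrt3)/2}$ of the linearization about $w=1$.

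\section{Fluctuations and horizons}

In the hydrodynamic approximation, phase fluctuations propagate in the acoustic metric \cite{Unruh,BLV}. Here it is conformal to
\[
-\frac{C^2}{T}\,dT^2+\Big(dR-\frac{V}{\sqrt T}\,dT\Big)^2+R^2d\Omega^2 .
\]
Along any causal curve of this metric,
\begin{equation}\label{cone}
U-C\le\frac{dv}{d\log T}\le U+C ,
\end{equation}
with equality on the left for an ingoing radial ray. So sound cannot cross inward through a surface of constant $v$ on which $U=C$. We call such a surface a \emph{horizon}; it bounds a white hole in the sense of \cite{V}.

The criterion used in \cite{V} is $V=C$, which we call a \emph{sonic surface}. An ingoing ray crosses a sonic surface, since there $dv/d\log T=-v/2$. This is the familiar difference between event and apparent horizons in time-dependent flows \cite{BLSV,UXS}.

\begin{theorem}\label{T4}
\begin{enumerate}
\item[(i)] For the Borel solution in 2D with $B\ge\frac14$, and in 3D with any $a>0$, both $U/C$ and $V/C$ increase strictly from $0$ to $\infty$ on $(v_0,\infty)$. There is exactly one sonic surface $v_s$ and exactly one horizon $v_h$, and $v_0<v_s<v_h$.
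\item[(ii)] For the Borel solution in 2D with $B<\frac14$, $U/C\to\infty$ both as $v\to0$ and as $v\to\infty$. If $B$ is small enough, then $V>U>C$ everywhere.
\item[(iii)] The solutions of Theorem~\ref{T3}(iii) are subsonic near the origin. They have an outermost horizon, beyond which $U>C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) In 2D, $j$ is constant and $n$ is nonincreasing, so monotonicity follows from \eqref{mach}.

In 3D, $n=\Lap\varphi$ with $\varphi>0$, so $n$ is decreasing and log-convex. With $\kappa=-xn'/n>0$, log-convexity gives $n(x+x\sigma)\ge n(x)e^{-\kappa\sigma}$ for $\sigma>0$. Since $(1+\sigma)^{-1/2}\ge e^{-\sigma/2}$, formula \eqref{j} yields
\[
j=\frac14\int_0^\infty\frac{n(x+x\sigma)}{\sqrt{1+\sigma}}\,d\sigma\ge\frac{n}{4\kappa+2}.
\]
By \eqref{3D}, $xj'/j=-\frac12-n/(4j)\ge-1-\kappa$. Therefore
\[
x\frac{d}{dx}\log\frac UC=1+\frac{xj'}j+\frac32\kappa\ge\frac\kappa2>0 .
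\]
The extra term $\sqrt2\,x/\sqrt n$ in $V/C$ is also increasing.

In both dimensions, $U$ is bounded and $C\to\infty$ as $v\downarrow v_0$. The limits at infinity follow from \eqref{s2} and \eqref{s3}. Finally, $v_s<v_h$ because $V>U$.

(ii) In 2D, $U/C=\sqrt2\,B/(v\eta^3)$. The two limits follow from Theorem~\ref{T2}(i) and \eqref{s2}.

Since $0<n<1$, we have $|q|\le1/(4x^2)$. Then \eqref{volt} gives $|W|+|W'|\le c\sqrt b$ for $x\ge1$, with $c$ independent of $b$. Now integrate \eqref{Q} inward from $x=1$. As long as $n\le v$, the coefficient in \eqref{Q} is $O(e^s)$. Gronwall's inequality then gives $|Q|\le c\sqrt b\,(1+|s|)$, so that
\[
n\le c\,b\,v^2(1+|\log v|)^2 .
\]
For small $b$ the right side is less than $v$ on $(0,2]$, so this bound holds on all of $(0,2]$. Together with $n<b$, it gives $n\le c\,b\,x^{2/3}$ for all $x>0$. By \eqref{mach}, $U/C\ge c\,b^{-1/2}$, which exceeds $1$ for small $b$.

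(iii) Here $n\to1$ at the origin and $n$ is bounded at infinity. By \eqref{mach}, $V/C\to0$ at the origin and $U/C\to\infty$ at infinity.
\end{proof}

For example, at $B=\frac14$ we have $U=v/2$, $V=v$ and $C=\sqrt2/v$. Hence $v_s=2^{1/4}$ and $v_h=2^{3/4}$. In the laboratory frame the singularity, the sonic surface and the horizon are at $R=v_0\sqrt T$, $v_s\sqrt T$ and $v_h\sqrt T$.

\section{Conclusions}

We have proved that the self-similar acoustic white holes proposed in \cite{V} exist, in 2D and in 3D. The density of the non-oscillatory ones is the Laplace transform of a positive function. This positivity makes Borel summation exact up to the singularity, identifies the radius of the pole with the exponential growth rate of the Borel transform, and yields a unique horizon for $B\ge\frac14$ in 2D and for every amplitude in 3D.

The results also correct the numerical picture in three places. The maximal flux of a 2D point source is strictly larger than $0.5$. A singularity at the origin is impossible in 3D. The surface that sound cannot cross inward lies strictly outside the surface where the flow and sound speeds are equal.

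We have not determined the exact value of $B_c$, the large-order growth of the series, or the number of horizons for intermediate $B<\frac14$ and for oscillatory solutions. The stability of these flows under the full GPE also remains open.

\end{document}
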